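\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem*{harris}{Harris's inequality}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rmk}{Remark}

\def\ZZ{\mathbb{Z}}
\def\Pr{\mathbb{P}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\diam{\operatorname{diam}}

\begin{document}

\title[A short proof of the sharp threshold]{A short proof of the sharp threshold for bootstrap percolation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bootstrap percolation, sharp threshold}

\begin{abstract}
Balogh, Bollob\'as, Duminil-Copin and Morris showed that, for fixed $d \ge r \ge 2$, the critical probability of $r$-neighbour bootstrap percolation on $[n]^d$ is
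$$\left( \frac{\lambda(d,r) + o(1)}{\log_{(r-1)} n} \right)^{d-r+1},$$
where $\lambda(d,r)$ is an explicit integral. We give a short, self-contained proof of both bounds. The main idea is to follow the coordinate projections of all the large infected components at once. They form a single product set whose sides grow by bounded increments, and this set takes the place of Holroyd's hierarchies. The lower bound uses only independence, union bounds and convexity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Bootstrap percolation is a monotone cellular automaton, proposed by Chalupa, Leath and Reich~\cite{CLR} as a model of a dilute magnet. On the grid it is one of the basic examples of metastability: nothing much happens unless a rare `critical droplet' is present, and a single such droplet takes over the whole system. The location of the transition is known in every fixed dimension, by a theorem of Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM}. The purpose of this paper is to give a simpler proof of that theorem.

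In the \emph{$r$-neighbour process} on a graph, the vertices of a set $A$ are infected at the start, and any vertex with at least $r$ infected neighbours becomes infected in its turn. We write $[A]$ for the set of vertices that are ever infected, and say that $A$ \emph{percolates} if this is every vertex. We take the graph to be the grid $[n]^d = \{1,\ldots,n\}^d$, put each site into $A$ independently with probability $p$, and set
$$p_c([n]^d,r) := \inf\big\{ p : \Pr_p(A \text{ percolates}) \ge 1/2 \big\}.$$

After the work of van Enter~\cite{vE} and Schonmann~\cite{Sch} on the infinite lattice, the order of magnitude of $p_c$ was found by Aizenman and Lebowitz~\cite{AL} for $r = 2$, by Cerf and Cirillo~\cite{CC} for $d = r = 3$, and by Cerf and Manzo~\cite{CM} in general. Holroyd~\cite{Hol} obtained the asymptotic value for $d = r = 2$. Balogh, Bollob\'as and Morris~\cite{BBM} did so for $d = r = 3$, and proved the sharp upper bound for all $d$ and $r$. The matching lower bound is the contribution of~\cite{BBDM}.

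The answer involves the following functions from~\cite{BBM}. For $k \ge 1$ and $0 < u < 1$, let $\beta_k(u)$ be the positive root of
\begin{equation}\label{beta}
\beta^2 = \big(1 - (1-u)^k\big)\beta + u(1-u)^k,
\end{equation}
and put
$$g_k(z) := -\log \beta_k(1 - e^{-z}), \qquad \lambda(d,r) := \int_0^\infty g_{r-1}(z^{d-r+1})\,dz.$$
We write $\log_{(k)}$ for the $k$-fold iterate of the natural logarithm.

\begin{thm}[Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM}]\label{sharp}
For all fixed $d \ge r \ge 2$,
$$p_c([n]^d,r) = \left( \frac{\lambda(d,r) + o(1)}{\log_{(r-1)} n} \right)^{d-r+1} \qquad \text{as } n \to \infty.$$
\end{thm}

\begin{rmk}\label{quant}
The proof shows more. Let $p = (\mu/\log_{(r-1)} n)^{d-r+1}$, with $\mu > 0$ fixed. If $\mu > \lambda(d,r)$, then $A$ percolates with probability $1 - o(1)$. If $\mu < \lambda(d,r)$, then it percolates with probability $n^{-\Omega(1)}$ when $r = 2$, and $n^{-\omega(1)}$ when $r \ge 3$. The subcritical bounds of~\cite[Remark~1]{BBDM} are therefore also recovered.
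\end{rmk}

The proof of the lower bound in~\cite{BBDM} has four main parts. These are Holroyd's hierarchies, which record the growth and merging of droplets in a tree; a variational principle for line integrals; a crossing estimate in a box of bounded thickness; and the path-counting method of Cerf and Cirillo. The first and last rest on the van den Berg--Kesten inequality. Here the tree becomes a single chain of product sets, the variational principle becomes a summation by parts, the crossing estimate concerns one edge of a box instead of all of them, and the path counting becomes a product over independent slabs. The van den Berg--Kesten inequality is not needed.

We know of no earlier simplification of the general theorem, but there are recent related methods. In two dimensions, Hartarsky and Teixeira~\cite{HT} obtain much finer asymptotics by a `locality' argument, which takes Holroyd's theorem as an input. Hartarsky, Maura and Teixeira~\cite{HMT} reprove Holroyd's bound for the modified two-dimensional model, using a new kind of hierarchy. Koval and Peres~\cite{KP} use a multi-scale covering argument to locate the transition when $d = r \to \infty$, a regime in which the constant $\lambda(d,r)$ plays no part.

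Several of our ingredients are old. Lemma~\ref{basic}$(a)$ is the Aizenman--Lebowitz lemma. The idea of cutting a box into slabs with infected boundaries comes from~\cite{CC,CM}. The gaps of Section~\ref{crosssec} and their probability come from~\cite{Hol,BBM}, and the use of two opposing gaps, in the absence of close pairs of infections, comes from~\cite{BBDM}. Our treatment of `tied' sites corresponds to the corner estimate of~\cite{Hol}. The upper bound is a streamlined version of the arguments in~\cite{Hol,Holddim,BBM}, and is included so that the proof is complete.

To state the main estimate we need boxes with boundary conditions. A \emph{box} is a product of $d$ finite intervals of integers. Side lengths count sites, and the \emph{diameter} of a finite set is the longest side of the smallest box containing it. A \emph{hyperplane in direction $j$} is a set $\{v \in \ZZ^d : v_j = x\}$.

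\begin{defn}
A \emph{walled box} is a box $Q$ together with a set of hyperplanes, called \emph{walls}, each containing a face of $Q$. The \emph{threshold} of a site is $r$ minus the number of walls containing it. A set $X \subset Q$ is \emph{internally filled} if it has a \emph{filling order}: an ordering in which each $v \in X \setminus A$ is preceded by at least as many of its neighbours as its threshold. We say that $Q$ is \emph{internally spanned} if it is the smallest box containing some connected, internally filled set.
\end{defn}

A wall thus acts as if everything behind it were infected. Let $\theta_h(L)$ be the largest probability of being internally spanned, among walled boxes that have diameter in $[L,2L]$ and at most $h$ walls, no two of them parallel. Set $\theta_{-1}(L) = 0$. We fix $d \ge r \ge 2$ from now on, and write
$$\ell := r - 2, \qquad D := d - \ell, \qquad \lambda := \lambda(d,r), \qquad q := -\log(1-p), \qquad N := q^{-1/(D-1)}.$$

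\begin{thm}\label{droplet}
For every $\eps > 0$ there is a $B > 0$ such that, with $L = \lceil BN \rceil$ and $p \to 0$,
$$\theta_\ell(L) \le e^{-(D\lambda - \eps)N} \qquad \text{and} \qquad \theta_{\ell-1}(L) = e^{-\omega(N)}.$$
\end{thm}

Section~\ref{tools} collects some elementary facts, and Section~\ref{sketch} outlines the argument. Theorem~\ref{droplet} is proved in Sections~\ref{schedsec}--\ref{T2sec}. Section~\ref{widesec} carries it to larger scales, and Section~\ref{growsec} contains the construction for the upper bound. We deduce Theorem~\ref{sharp} in Section~\ref{T1sec}, and close with two problems.

\section{Tools and definitions}\label{tools}

We regard $A$ as a random subset of $\ZZ^d$. Asymptotic notation refers to $p \to 0$, and implicit constants may depend on $d$, $r$, $\eps$ and $B$. An event is \emph{negligible} if its probability is $e^{-\omega(N)}$. Note that $p \sim q = N^{-(D-1)}$, and that a set of $s$ sites misses $A$ with probability $e^{-qs}$.

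Write $g = g_{r-1}$, so that $\lambda = \int_0^\infty g(z^{D-1})\,dz$. By~\eqref{beta} we have $u \le \beta_k(u) < 1$. Hence $0 < g(z) \le -\log(1 - e^{-z})$, and so $0 < \lambda < \infty$. We show in Lemma~\ref{convex} that $g$ is decreasing and convex.

A sub-box of a walled box $Q$ inherits the walls that it meets, so its sites keep their thresholds. A \emph{slab} of $Q$ in direction $j$ is a sub-box $W = \{v \in Q : y \le v_j \le z\}$, where $y < z$ lie in the $j$th interval of $Q$. In addition to the inherited walls, a slab is given its two bounding hyperplanes $v_j = y$ and $v_j = z$ as walls.

A set is \emph{large} if its diameter is at least $2d$, and \emph{small} otherwise. A \emph{cluster} is a set of $d$ sites of $A$ with diameter at most $4d$. We shall often use the fact that any union of components of an initial segment of a filling order is internally filled.

\begin{lemma}\label{basic}
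Let $X$ be internally filled in a walled box $Q$.
\begin{itemize}
\item[$(a)$] If $X$ is connected and $L \le \diam(X)$ is a positive integer, then $X$ has a connected, internally filled subset with diameter in $[L,2L]$.
\item[$(b)$] If $W$ is a slab of $Q$, then $X \cap W$ is internally filled in $W$.
\item[$(c)$] If $X$ is connected and large, and all its sites have threshold at least $2$, then $X$ contains a cluster.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Add the sites of $X$ in a filling order, until a component of diameter at least $L$ appears. It consists of the new site and some adjacent components of diameter at most $L - 1$, so its diameter is at most $2L - 1$.

$(b)$ Keep the same order. A site loses at most one neighbour, and if it loses one then it lies on a new wall.

$(c)$ By $(a)$, we may assume that $2d \le \diam(X) \le 4d$. Then $X$ meets $d$ disjoint pairs of consecutive hyperplanes in some direction. The first site of $X$ in such a pair is preceded by at most one neighbour, so it belongs to $A$.
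\end{proof}

Let $\mathcal{F}$ be a finite family of finite sets of sites, and let $m$ be the expected number of members of $\mathcal{F}$ contained in $A$. The union bound gives
\begin{equation}\label{moment}
\Pr_p\big( A \text{ contains $k$ disjoint members of } \mathcal{F} \big) \le m^k/k! \le (em/k)^k.
\end{equation}
We also recall that, for $1 \le k = o(N)$, a set of size $O(N)$ has $\exp\big(O(k \log(N/k))\big)$ subsets of size at most $k$. The only other result we quote is the following, which is needed just for the upper bound.

\begin{harris}[\cite{Harris}]
If $\mathcal{E}$ and $\mathcal{E}'$ are increasing events that depend on finitely many sites, then $\Pr_p(\mathcal{E} \cap \mathcal{E}') \ge \Pr_p(\mathcal{E})\,\Pr_p(\mathcal{E}')$.
\end{harris}

\section{Sketch of the proof}\label{sketch}

In a box with $\ell$ walls, the sites of threshold $2$ form a $D$-dimensional face, and this is where a critical droplet grows. The usual difficulty is that the droplet need not grow gradually, since two large droplets can merge. We avoid this by never singling out a droplet. Instead we infect the sites one at a time, and record the projections $I_1,\ldots,I_D$ of the union of \emph{all} the large components. These sets change by a bounded amount at each step, whatever merges take place. Since clusters are rare, each $I_j$ is a union of $o(N)$ intervals, and so a coarse record of the growth, which we call a schedule, can be chosen in only $e^{o(N)}$ ways.

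Each element added to $I_j$ adds a cross-section, or `cell', to the product $I_1 \times \dots \times I_D$. Crossing a cell of size $s$ costs a factor of $e^{-g(qs)}$ in probability, and the cells are disjoint, so the costs multiply. The first $t$ cells fit inside a product set whose sides sum to $t$, so their total size is at most $(t/D)^D$. As $g$ is convex, this alone implies that the total cost is at least that of a growing cube. This gives Theorem~\ref{droplet}.

To pass to larger scales, we cut a box into slabs that are \emph{wider} than the previous scale $L$. A slab can then be crossed only if it contains an internally spanned box of diameter about $L$, and such a box meets at most one of the two new walls. This is unlikely, and different slabs are independent. Each repetition removes one wall and exponentiates the scale. The width of the slabs costs only a logarithmic factor in the exponent, which does not affect the constant.

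\section{Schedules}\label{schedsec}

In this section and the next two, $B > 0$ is fixed and
$$L = \lceil BN \rceil, \qquad K = \left\lceil \frac{N}{(\log N)^{1/2}} \right\rceil, \qquad E = \big\lceil (\log N)^{1/4} \big\rceil, \qquad \kappa = \left\lceil \frac{N}{(\log\log N)^{1/2}} \right\rceil.$$
We write $\ZZ^d = \ZZ^D \times \ZZ^\ell$, and let $\Lambda \subset \ZZ^\ell$ consist of $0$ and the $\ell$ standard basis vectors. We also fix a walled box $R$ in \emph{standard position}. By this we mean that $R \subset [2L]^D \times [0,2L]^\ell$, that its walls are the hyperplanes $v_i = 0$ for $D < i \le d$, and that one of its first $D$ sides has length at least $L$. All thresholds in $R$ are at least $2$, with equality on the \emph{floor} $R \cap (\ZZ^D \times \{0\})$.

A \emph{defect} is either a cluster in $R$, or a pair of sites of $A \cap R$ that are both within $\ell_\infty$-distance $2d$ of the same site of the floor.

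\begin{defn}
A \emph{schedule} consists of sets $\emptyset = I_j^0 \subset I_j^1 \subset \dots \subset I_j^E \subset [2L]$ for $j \in [D]$, each a union of at most $K$ intervals, such that
$$\sum_{j=1}^D |I_j^E| \ge L \qquad \text{and} \qquad \sum_{j=1}^D |I_j^a \setminus I_j^{a-1}| \le \frac{2L}{E} \quad \text{for each } a \in [E].$$
Its \emph{steps} are the pairs $(j,x)$ with $x \in I_j^E$. The step $(j,x)$ has \emph{direction} $j$, and its \emph{date} is the least $a$ with $x \in I_j^a$.
\end{defn}

Put $S^a = I_1^a \times \dots \times I_D^a$. Each point $v \in S^E$ has $D$ steps $(1,v_1),\ldots,(D,v_D)$. If one of them has a later date than all the others, we put $v$ in the \emph{cell} of that step. Otherwise we say that $v$ is \emph{tied}. Thus the cells are pairwise disjoint, and the cell of a step $(j,x)$ of date $a$ is
$$C_j(x) = \big\{ v \in \ZZ^D : v_j = x, \text{ and } v_i \in I_i^{a-1} \text{ for all } i \ne j \big\}.$$
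For such a step,
\begin{equation}\label{celltie}
\text{every $v \in S^a$ with $v_j = x$ either lies in $C_j(x)$ or is tied.}
\end{equation}
A \emph{tied site} is a site $(v,w) \in \ZZ^D \times \Lambda$ with $v$ tied. We call $A$ \emph{typical} if there are no $K$ disjoint defects, and every schedule has fewer than $\kappa$ tied sites in $A$.

\begin{lemma}\label{typical}
There are $e^{o(N)}$ schedules, and the event that $A$ is not typical is negligible.
\end{lemma}

\begin{proof}
Each $I_j^a$ is determined by at most $2K$ boundary points. The number of schedules is therefore $\exp\big(O(EK\log\log N)\big) = e^{o(N)}$.

The expected number of defects is $O(N^d p^d + N^D p^2) = O(1)$, because $D \ge 2$. By~\eqref{moment}, there are $K$ disjoint defects with probability $\exp\big(-\Omega(N\sqrt{\log N})\big)$.

A tied point has two steps of the same date, so a schedule has at most $E(2L/E)^2(2L)^{D-2}$ tied points. Hence the expected number of its tied sites in $A$ is $O(N/E)$. By~\eqref{moment}, there are $\kappa$ or more with probability $\exp\big(-\Omega(N\sqrt{\log\log N})\big)$. This remains negligible when summed over all schedules.
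\end{proof}

Let $\pi_j$ denote projection to the $j$th coordinate. The next lemma is our substitute for the existence of a hierarchy.

\begin{lemma}\label{exists}
If $A$ is typical and $R$ is internally spanned, then there are internally filled sets $X^1,\ldots,X^E \subset R$, all of whose components are large, such that the sets $I_j^a = \pi_j(X^a)$ form a schedule.
\end{lemma}

\begin{proof}
Take a filling order of a connected set spanning $R$. Let $X(t)$ be the union of the large components of its first $t$ sites, and let $\Phi(t) = \sum_{j \le D} |\pi_j(X(t))|$. The sets $X(t)$ are internally filled and increase with $t$, and $\Phi$ rises from $0$ to at least $L$.

The set $X(t+1) \setminus X(t)$ is contained in the union of the new site and the small components adjacent to it. Its diameter is therefore at most $4d$, and so $\Phi(t+1) - \Phi(t) \le 4dD$. Also, each component of $X(t)$ contains a cluster, by Lemma~\ref{basic}$(c)$. So there are fewer than $K$ components, and each projection is a union of fewer than $K$ intervals.

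Now let $X^a = X(t)$ for the first $t$ with $\Phi(t) \ge aL/E$. The number of steps of any one date is at most $L/E + 4dD \le 2L/E$, as required.
\end{proof}

\section{Crossing a slab}\label{crosssec}

Let $C \subset \ZZ^D$ be a finite set on which the $j$th coordinate is constant. We call $C$ a \emph{right gap} (in direction $j$) if $A$ misses both $C \times \Lambda$ and $(C + e_j) \times \{0\}$. A \emph{left gap} is defined in the same way, with $-e_j$ in place of $e_j$. These are the $L$-gaps of~\cite{BBM}, and the following lemma, with its proof, is Lemma~6 there.

\begin{lemma}\label{gaps}
Let $C$ be non-empty, and let $P_m$ be the probability that none of the $m$ sets $C, C + e_j, \ldots, C + (m-1)e_j$ is a right gap. Then
$$e^{-(m+1)g(q|C|)} \le P_m \le e^{-mg(q|C|)}.$$
\end{lemma}

\begin{proof}
Let $u = 1 - e^{-q|C|}$ and $k = |\Lambda| = r - 1$, and set $P_{-1} = P_0 = 1$. If $C$ is not a right gap, then either $A$ meets $C \times \Lambda$, or it misses $C \times \Lambda$ and meets $(C + e_j) \times \{0\}$. In the second case $C + e_j$ is not a right gap either. Hence, for $m \ge 1$,
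$$P_m = \big(1 - (1-u)^k\big)P_{m-1} + u(1-u)^k P_{m-2}.$$
By~\eqref{beta} and induction, $\beta_k(u)^{m+1} \le P_m \le \beta_k(u)^m$.
\end{proof}

The next lemma is deterministic, and explains why gaps obstruct growth.

\begin{lemma}\label{cross}
Let $j \le D$ and $z \ge y + 4d$, and suppose that the slab $W = \{v \in R : y \le v_j \le z\}$ contains no defect. Let $T$ be the set of floor sites with $v_j \in \{y,z\}$. Let $X \subset R$ be an internally filled set, all of whose components are large, with $y + 2d \in \pi_j(X)$. Then some site of $A \cap X \cap W$ lies in $T$ or has a neighbour in $T$.
\end{lemma}

\begin{proof}
The set $Y = X \cap W$ is internally filled in $W$, by Lemma~\ref{basic}$(b)$. In $W$, the sites of $T$ have threshold $1$, and all other sites have threshold at least $2$.

Consider a component of $Y$ that meets the hyperplane $v_j = y + 2d$. Either it reaches a bounding hyperplane of $W$, or it is a component of $X$. In both cases it is large. As $W$ contains no cluster, Lemma~\ref{basic}$(c)$ shows that $Y$ meets $T$.

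Let $v$ be the first site of $T$ in a filling order of $Y$. If $v \in A$ we are done. Otherwise $v$ is preceded by a neighbour $u$, and we claim that $u \in A$. Let $Z$ be the component of $u$ among the sites that precede $v$. It is internally filled and avoids $T$, so it is small, again by Lemma~\ref{basic}$(c)$. If $u \notin A$, then the first site of $Z \setminus A$ has two neighbours in $Z \cap A$. Both are within distance $2d$ of the floor site $v$, so they form a defect in $W$. This contradiction proves the claim.
\end{proof}

A \emph{run} in a schedule is a set of steps $\{(j,x) : x \in J\}$ of equal date, where $J$ is an interval, together with a label `right' or `left'. The cells of a run are consecutive translates of each other. A right run is \emph{open} if none of its cells, except perhaps the rightmost, is a right gap. Open left runs are defined symmetrically. Whether a run is open depends only on the sites of $C \times \Lambda$, for $C$ a cell of that run. Hence disjoint runs are open independently.

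A \emph{certificate} is a schedule together with at most $c\kappa$ disjoint runs, which between them contain all but at most $c\kappa$ of its steps. Here $c = c(d)$ is a sufficiently large constant. The certificate is \emph{satisfied} if all its runs are open.

\begin{lemma}\label{cert}
If $A$ is typical and $R$ is internally spanned, then some certificate is satisfied.
\end{lemma}

\begin{proof}
Take the schedule and the sets $X^a$ given by Lemma~\ref{exists}. Call a step $(j,x)$ \emph{dirty} if the hyperplane $v_j = x$ meets a defect or contains a tied site in $A$, and \emph{clean} otherwise. A maximal family of disjoint defects has fewer than $K$ members, and every defect meets one of them. Since defects have bounded diameter, there are $O(K + \kappa)$ dirty steps. The clean steps therefore split into $O(EK + \kappa) = O(\kappa)$ intervals, each of constant direction and date. Let $J$ be one of these intervals, with direction $j$ and date $a$.

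\medskip
\noindent \textbf{Claim}: There are no $y,z \in J$ with $z \ge y + 4d$ such that $C_j(y)$ is a right gap and $C_j(z)$ is a left gap.

\begin{proof}[Proof of claim]
Given such $y$ and $z$, apply Lemma~\ref{cross} to $X^a$. By symmetry, we may assume that the site $(v,w) \in A \cap X^a$ that it provides lies at the end $y$ of the slab. Then either $v_j = y$ and $w \in \Lambda$, or $v_j = y + 1$ and $w = 0$. Now $v \in S^a$, and $v$ is not tied, because $y$ and $y + 1$ are clean. By~\eqref{celltie}, $v$ lies in $C_j(y)$ in the first case, and in $C_j(y+1) = C_j(y) + e_j$ in the second. Either way, $C_j(y)$ is not a right gap.
\end{proof}

If no cell of $J$ is a right gap, then $J$ is an open right run. Otherwise let $y \in J$ be least such that $C_j(y)$ is a right gap. Then $\{x \in J : x < y\}$ is an open right run, and by the claim $\{x \in J : x \ge y + 4d\}$ is an open left run. (We discard empty runs.) So at most two open runs cover all but at most $4d$ steps of $J$. Doing this for each $J$ gives a satisfied certificate.
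\end{proof}

\section{Analytic tools}\label{analsec}

The convexity of $g$ is also used in~\cite{BBDM}. We give a proof.

\begin{lemma}\label{convex}
The function $g$ is smooth, decreasing and convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
Write $k = r - 1$, $w = e^{-z}$ and $\beta = e^{-g(z)}$. Equation~\eqref{beta} can be written as $(1 - \beta)(\beta + w^k) = w^{k+1}$, and its positive root satisfies
$$\Delta := 2\beta - 1 + w^k = \sqrt{(1 + w^k)^2 - 4w^{k+1}} > 0.$$
Differentiating with respect to $z$ gives $\Delta\beta' = k\beta(1 - \beta) + w^{k+1} > 0$. So $\beta$ is increasing in $z$, and
$$-g'(z) = \frac{k}{2}(\xi - 1) + \xi \cdot \frac{w}{\beta} \cdot \frac{w^k}{1 + w^k}, \qquad \text{where} \quad \xi := \frac{1 + w^k}{\Delta} = \left( 1 - 4w \cdot \frac{w^k}{(1 + w^k)^2} \right)^{-1/2}.$$
Since $x/(1+x)^2$ is increasing on $(0,1)$, so is $\xi$ as a function of $w$. The factors $w/\beta$ and $w^k/(1+w^k)$ are also increasing in $w$. Hence $-g'$ is decreasing in $z$.
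\end{proof}

The following lemma replaces the variational principle. The second half of its proof is the standard argument for weak majorization (see~\cite{MOA}).

\begin{lemma}\label{cost}
Let $f : [0,\infty) \to (0,\infty)$ be differentiable, decreasing and convex. Then every schedule satisfies
$$\sum_{\textup{steps } (j,x)} f\big( q|C_j(x)| \big) \ge DN \int_0^{B/D} f(z^{D-1})\,dz - f(0).$$
\end{lemma}

\begin{proof}
List the steps in order of date, breaking ties arbitrarily, and let $s_t$ be the size of the $t$th cell. The first $t$ steps define $D$ sets of integers, one for each direction, whose sizes sum to $t$. The first $t$ cells are disjoint subsets of the product of these sets. So, by the AM--GM inequality,
\begin{equation}\label{major}
s_1 + \dots + s_t \le (t/D)^D \le \sigma_1 + \dots + \sigma_t, \qquad \text{where } \sigma_t := (t/D)^{D-1}.
\end{equation}
By convexity, $f(qs_t) - f(q\sigma_t) \ge c_t(\sigma_t - s_t)$, where the numbers $c_t = -qf'(q\sigma_t)$ are non-negative and non-increasing. Summation by parts and~\eqref{major} give $\sum_{t \le L} c_t(\sigma_t - s_t) \ge 0$. Since there are at least $L$ steps, the sum in the lemma is at least
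$$\sum_{t=1}^L f(q\sigma_t) = \sum_{t=1}^L f\Big( \big( t/(DN) \big)^{D-1} \Big) \ge DN \int_0^{B/D} f(z^{D-1})\,dz - f(0). \qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{droplet}}\label{T2sec}

By monotone convergence, we can choose $B$ large and $\delta > 0$ small so that the function $f(z) = g(z + \delta)$ satisfies
\begin{equation}\label{Bdelta}
D \int_0^{B/D} f(z^{D-1})\,dz \ge D\lambda - \eps/2.
\end{equation}
Let $R$ be a walled box with diameter in $[L,2L]$ and at most $\ell$ walls, no two parallel. Let $j$ be a direction in which $R$ has length at least $L$. All the estimates below are uniform in $R$.

\medskip
\noindent \textbf{Case 1}: $R$ has fewer than $\ell$ walls in directions other than $j$.

\medskip
Choose $\lfloor L/2d \rfloor$ disjoint slabs of $R$ in direction $j$, each of width $2d$. All thresholds in these slabs are at least $r - (\ell - 1) - 1 = 2$. A connected set spanning $R$ meets each slab in a set with a large component. So, by Lemma~\ref{basic}$(b)$ and $(c)$, if $R$ is internally spanned then every slab contains a cluster. The expected number of clusters in $R$ is $O(N^dp^d) = O(1)$, so this event is negligible by~\eqref{moment}. In particular, $\theta_{\ell-1}(L) = e^{-\omega(N)}$.

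\medskip
\noindent \textbf{Case 2}: $R$ has $\ell$ walls, and none of them is in direction $j$.

\medskip
Applying a symmetry of $\ZZ^d$, we may assume that $R$ is in standard position. By Lemmas~\ref{typical} and~\ref{cert}, it is enough to bound the probability that some certificate is satisfied. There are $e^{o(N)}$ schedules. The runs are determined by their left endpoints, their right endpoints and their labels, so they can be chosen in $\exp\big(O(\kappa \log(N/\kappa))\big) = e^{o(N)}$ ways. Hence there are $e^{o(N)}$ certificates.

Fix one of them. By Lemma~\ref{gaps}, a run of $m$ steps whose cells have size $s$ is open with probability at most $e^{-(m-1)f(qs)}$. This holds also when $s = 0$, since an empty cell is a gap. The runs are open independently, and $f \le f(0)$. So the certificate is satisfied with probability at most
$$\exp\bigg( 2c\kappa f(0) - \sum_{\textup{steps } (i,x)} f\big( q|C_i(x)| \big) \bigg) \le \exp\big( -(D\lambda - \eps/2)N + o(N) \big),$$
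by Lemma~\ref{convex}, Lemma~\ref{cost} and~\eqref{Bdelta}. Summing over certificates completes the proof. \qed

\section{Wide slabs}\label{widesec}

Consider the walled boxes of diameter at most $n$ whose walls lie in at most $h$ directions, with any two parallel walls at distance at least $2L$. Let $\rho_h(n,L)$ be the largest probability that such a box contains a connected, internally filled set of diameter at least $L$. The next lemma replaces the path counting of Cerf and Cirillo.

\begin{lemma}\label{recur}
Let $n$, $L$ and $L'$ be positive integers, with $L' \ge 3L$. Then
\begin{align}
\rho_h(n,L) & \le (4L)^d \big( n^{d-h}\,\theta_h(L) + n^d\,\theta_{h-1}(L) \big) && \text{for } 0 \le h \le \ell, \label{union}\\
\theta_{h-1}(L') & \le \rho_h(2L',L)^{\lfloor L'/3L \rfloor} && \text{for } 1 \le h \le \ell. \label{product}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}$(a)$, the event that defines $\rho_h(n,L)$ implies that some sub-box with diameter in $[L,2L]$ is internally spanned. This sub-box cannot meet two parallel walls. There are at most $(2L)^d$ choices for its side lengths. Given these, it has at most $n^d$ positions, and in at most $2^h n^{d-h}$ of them it meets $h$ walls. This proves~\eqref{union}.

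For~\eqref{product}, take a box as in the definition of $\theta_{h-1}(L')$. Choose $\lfloor L'/3L \rfloor$ disjoint slabs of width $3L$, in the direction of its longest side. Each slab is one of the boxes considered in $\rho_h(2L',L)$. If the box is internally spanned then, by Lemma~\ref{basic}$(b)$, each slab contains a connected, internally filled set of diameter at least $L$. These events are independent.
\end{proof}

Fix $0 < \eps < \min\{\lambda,1\}$, let $B$ be given by Theorem~\ref{droplet}, and define scales
$$L_\ell = \lceil BN \rceil, \qquad L_{\ell-1} = \big\lfloor e^{(\lambda - \eps)N} \big\rfloor, \qquad L_{h-1} = \big\lfloor \exp\big( L_h^{1-\eps} \big) \big\rfloor \quad \text{for } 0 \le h < \ell.$$

\begin{prop}\label{lower}
The quantity $\rho_h(2L_{h-1},L_h)$ is $L_{h-1}^{-\Omega(1)}$ for $h = \ell$, and $L_{h-1}^{-\omega(1)}$ for $0 \le h < \ell$.
\end{prop}

\begin{proof}
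We use downward induction on $h$. Since $d - \ell = D \ge 2$, Theorem~\ref{droplet} and~\eqref{union} give
$$\rho_\ell(2L_{\ell-1},L_\ell) \le O(N^d) \Big( e^{D(\lambda - \eps)N - (D\lambda - \eps)N} + e^{-\omega(N)} \Big) \le e^{-\eps N/2}.$$
Now let $0 \le h < \ell$. By the induction hypothesis, $\rho_{h+1}(2L_h,L_{h+1}) \le 1/e$. As $L_{h+1} = L_h^{o(1)}$, it follows from~\eqref{product} that
$$\theta_{h-1}(L_h) \le \theta_h(L_h) \le \exp\big( -L_h^{1-\eps/2} \big) = L_{h-1}^{-\omega(1)}.$$
Another application of~\eqref{union} completes the induction.
\end{proof}

\section{Growing a cube}\label{growsec}

We turn to the upper bound. In this section, closures are taken in the $r$-neighbour process on $\ZZ^d$.

\begin{defn}
An \emph{oriented cube} $F$ of side $t$ and codimension $h$ is a product, in any order, of $d - h$ intervals of length $t$ and $h$ single points, together with a \emph{normal} $\nu \in \{e_i,-e_i\}$ for each of the latter $h$ directions $i$. Let $F^-$ be the union of the sets $F - \nu$, and let $F^+$ consist of $F$ and its neighbours. We say that $F$ is \emph{good} if $F \subset [(A \cap F^+) \cup F^-]$.
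\end{defn}

Let $\phi_h(t)$ be the probability of this increasing event, and let $\psi_h(t) = \min_{h' > h} \phi_{h'}(t)$. Every site of $F$ has $h$ neighbours in $F^-$, so $\phi_h(t) = 1$ when $h \ge r$.

\begin{lemma}\label{faces}
For $0 \le h < r$ and $1 \le t \le m$ we have
\begin{align}
\phi_h(t+1) & \ge \phi_h(t)\,\psi_h(t)^{2^d}, \label{up1}\\
1 - \phi_h(m) & \le \exp\Big( -\phi_h(t) \big\lfloor m/(t+2) \big\rfloor^{d-h} \Big) + 3^d m^{d+1} \sup_{s \ge t} \big( 1 - \psi_h(s) \big). \label{up2}
\end{align}
\end{lemma}

\begin{proof}
Let $F \subset F_1$ be oriented cubes with the same normals, of sides $t$ and $t + 1$. Each interval of $F_1$ is an interval of $F$ with one extra point. Choosing the extra point in $i \ge 1$ directions gives a cube $G$ of side $t$ and codimension $h + i$, which we orient with its $i$ new normals pointing away from $F$. These pieces partition $F_1 \setminus F$. The set $G^-$ is covered by $F_1^-$ and the pieces with $i - 1$ new normals, where $F$ counts as the piece with none. So, by induction on $i$, if $F$ and all the pieces are good, then $F_1$ is good. Harris's inequality now gives~\eqref{up1}.

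An oriented cube of side $m$ contains $\lfloor m/(t+2) \rfloor^{d-h}$ cubes $F$ of side $t$, with the same normals, for which the sets $F^+$ are disjoint. These are good independently. Suppose that one of them is good, and that so is every oriented cube inside the big cube with side at least $t$ and codimension greater than $h$. Repeating the step above then shows that the big cube is good. It contains at most $3^d m^{d+1}$ oriented cubes in all, and~\eqref{up2} follows.
\end{proof}

\begin{lemma}\label{nucleus}
Uniformly in $t \ge 1$, we have $\phi_\ell(t) \ge \exp\big( -(D\lambda + o(1))N \big)$.
\end{lemma}

\begin{proof}
Take $F = [t]^D \times \{0\}$, with normals $e_{D+1},\ldots,e_d$, and identify it with $[t]^D$. Once $F^-$ is infected, each site of $F$ needs two more infected neighbours. Let $s = \lceil \sqrt{N} \rceil$ and $t_i = \min\{is,t\}$. We require the following events, which are increasing and depend only on $A \cap F^+$.
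\begin{itemize}
\item[$(a)$] Every site of $[t_1]^D$ with at most one coordinate greater than $1$ lies in $A$.
\item[$(b)$] For all $i \ge 1$, $j \in [D]$ and $t_i < x \le t_{i+1}$, the set $C = [t_i]^{j-1} \times \{x\} \times [t_i]^{D-j}$ is not a right gap in direction $j$.
\end{itemize}
By $(a)$ and induction on the coordinate sum, $[t_1]^D$ becomes infected. Suppose that $[t_i]^D$ is infected, and let $C$ be as in $(b)$. Once $C - e_j$ is infected, each site of $C$ needs only one more neighbour. As $C$ is not a right gap, one of its sites becomes infected, and then all of them do. So, by induction on $x$, all these sets $C$ are infected. Every remaining site of $[t_{i+1}]^D$ has two coordinates greater than $t_i$, and is infected by induction on the coordinate sum. Hence $F$ is good.

By Harris's inequality, Lemma~\ref{gaps} and the monotonicity of $g$,
$$\phi_\ell(t) \ge p^{Ds} \exp\bigg( -D(s+1) \sum_{i \ge 1} g\big( (is/N)^{D-1} \big) \bigg) \ge p^{Ds} \exp\big( -D(1 + 1/s)\lambda N \big).$$
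Since $p^{Ds} = e^{-o(N)}$, the lemma follows.
\end{proof}

Fix $\eps > 0$, and choose $0 < \eta < 1/2$ with $(1 - \eta)(\lambda + \eps) > \lambda$. Let $\gamma_h = (\eta/3)^{r-1-h}/2$, and define scales
$$M_{r-1} = q^{-2}, \qquad M_{r-2} = e^{(\lambda + \eps)N}, \qquad M_h = \exp\big( M_{h+1}^{1+\eps} \big) \quad \text{for } 0 \le h < r - 2.$$

\begin{prop}\label{upper}
If $p$ is sufficiently small, then for each $0 \le h \le r - 1$:
\begin{itemize}
\item[$(a)$] $\phi_h(t) \ge M_h^{-(1-\eta)(d-h)}$ for all $t \ge 1$;
\item[$(b)$] $\phi_h(m) \ge 1 - \exp(-m^{\gamma_h})$ for all $m \ge M_h$.
\end{itemize}
\end{prop}

\begin{proof}
We use downward induction on $h$. A cube of codimension $r - 1$ is good as soon as it meets $A$. So $\phi_{r-1}(t) \ge 1 - e^{-qt} \ge p$, which gives both statements for $h = r - 1$.

Let $h \le r - 2$, so that $d - h \ge 2$. By the induction hypothesis, $\psi_h(s) \ge M_{h+1}^{-d}$ for all $s$, and $\psi_h(s) \ge 1 - \exp(-s^{\gamma_{h+1}})$ for $s \ge M_{h+1}$. If $h = r - 2$, then $(a)$ follows from Lemma~\ref{nucleus}. If $h < r - 2$, it follows from~\eqref{up1}, since
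$$\phi_h(t) \ge p \prod_{s \ge 1} \psi_h(s)^{2^d} \ge \frac{p}{2}\, M_{h+1}^{-d2^dM_{h+1}} \ge \frac{1}{M_h}.$$
For $(b)$, let $m \ge M_h$, and apply~\eqref{up2} with $t = \lceil m^{\eta/2} \rceil \ge M_{h+1}$. By $(a)$ we have $\phi_h(t) \ge m^{-(1-\eta)(d-h)}$, and therefore
$$1 - \phi_h(m) \le \exp\big( -2^{-d}m^\eta \big) + 3^d m^{d+1} \exp\big( -m^{\eta\gamma_{h+1}/2} \big) \le \exp(-m^{\gamma_h}). \qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{T1sec}

Fix $\mu > 0$, and let $p = (\mu/\log_{(r-1)} n)^{d-r+1}$, so that $\log_{(r-1)} n = (\mu + o(1))N$. The probability of percolation is increasing in $p$, so it suffices to prove the assertions of Remark~\ref{quant}.

Suppose first that $\mu < \lambda$, and choose $\eps$ in Section~\ref{widesec} with $(1 - \eps)(\lambda - \eps) > \mu$. The scales defined there satisfy
$$\log_{(r-1)} L_0 = O(\log N) \qquad \text{and} \qquad \log_{(r-1)} L_{-1} \ge (1 - \eps)(\lambda - \eps)N - O(1),$$
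so $L_0 \le n \le L_{-1}$ for large $n$. If $A$ percolates, then $[n]^d$, with no walls, is a connected, internally filled set of diameter at least $L_0$. This has probability at most $\rho_0(2L_{-1},L_0)$. By Proposition~\ref{lower}, this is $n^{-\Omega(1)}$ when $r = 2$, and $n^{-\omega(1)}$ when $r \ge 3$.

Now suppose that $\mu > \lambda$. We show, by induction on $r$ and for all $d \ge r$, that $A$ percolates with high probability. Choose $\eps$ in Section~\ref{growsec} with $(1 + \eps)(\lambda + \eps) < \mu$. Then
$$\log_{(r-1)} M_0 \le (1 + \eps)(\lambda + \eps)N + O(1),$$
so $n - 2 \ge M_0$ for large $n$. By Proposition~\ref{upper}$(b)$, the cube $F = [2,n-1]^d$ is good with high probability. Here $F^-$ is empty and $F^+ \subset [n]^d$. The closure in $\ZZ^d$ of a subset of $[n]^d$ stays inside $[n]^d$, because $r \ge 2$. So with high probability the process on $[n]^d$ infects $F$.

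We fill the boundary in order of codimension, as is also done in~\cite{KP}. Splitting each factor $[n]$ into $\{1\}$, $[2,n-1]$ and $\{n\}$ divides $[n]^d$ into $3^d$ pieces. Each site in a piece of codimension $i \ge 1$ has $i$ neighbours in pieces of codimension $i - 1$. It is therefore enough that, for $1 \le i < r$, each piece of codimension $i$ is filled by the $(r-i)$-neighbour process run inside that piece, which is a copy of $[n-2]^{d-i}$. If $i = r - 1$, we need only that the piece meets $A$, and this holds with high probability since $pn \to \infty$. If $i \le r - 2$, we apply the induction hypothesis to the pair $(d - i, r - i)$, noting that $p \cdot (\log_{(r-i-1)} n)^{d-r+1} \to \infty$. This completes the proof of Theorem~\ref{sharp}. \qed

\section{Open problems}\label{Qsec}

\subsection{The second term}

We have made no attempt to optimize the error term, and the one our proof gives is weak. For $d = r = 2$ the order of the second term is known~\cite{HM}. For general $d$ and $r$, Uzzell~\cite{Uz} showed that the $o(1)$ in Theorem~\ref{sharp} is at most $-c(\log_{(r-1)} n)^{-1/2}$, for some $c = c(d,r) > 0$. We know of no matching bound when $d \ge 3$.

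\begin{prob}
Is Uzzell's bound sharp, up to the value of $c$, for all $d \ge r \ge 2$?
\end{prob}

\subsection{Other update rules}

Lemma~\ref{exists} uses little about the model. In contrast, Lemma~\ref{cost} relies on droplets being boxes, so that a family of them can be enclosed in a product set without increasing the total side length.

\begin{prob}
Find an analogue of schedules for critical models whose droplets are polytopes other than boxes.
\end{prob}

\end{document}
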